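\documentclass{amsart}
\usepackage{amssymb}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\B{\mathcal{B}}
\newcommand\lam{\lambda}
\newcommand\SL{\operatorname{SL}}
\newcommand\PSL{\operatorname{PSL}}
\newcommand\wt{\operatorname{wt}}
\newcommand\Res{\operatorname{Res}}
\newcommand\sgn{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Irreducibility and genus of character varieties of two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $\SL_2(\C)$- and $\PSL_2(\C)$-character varieties of two-bridge knots with any number of twist regions. When the twist regions are long, we determine exactly which of these curves are irreducible. For every hyperbolic two-bridge knot we show that they are connected and compute their arithmetic genus. In each Seifert genus they are smooth for all parameters outside a hypersurface, and our formula then gives their geometric genus. This extends results of Macasieb, Petersen and van Luijk on double twist knots.
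\end{abstract}

\maketitle

\section{Introduction}

The characters of the nonabelian representations of the group of a knot $K$ in $\SL_2(\C)$ form an algebraic set $X(K)$, which is a double cover of its $\PSL_2(\C)$ counterpart $Y(K)$. For two-bridge knots both are plane curves with computable equations \cite{Ri,Che}, but the equations do not readily reveal the number of components or their genus. Macasieb, Petersen and van Luijk \cite{MPvL} found both for the hyperbolic double twist knots $J(k,l)$, where the curves are irreducible unless $k=l$. They use a model in which the variables separate, and this is special to two twist regions. Double twist links are treated in \cite{PT}, and irreducibility over $\Q$ is known for two-bridge knots of prime determinant \cite[Appendix A]{LT}. We know of no classification or genus formula for three or more independent twist parameters.

Here we allow any number of them. For integers $a=(a_1,\dots,a_n)$, let $K(a)$ be the two-bridge knot or link with fraction
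\[
p/q=a_1-1/(a_2-1/(\cdots-1/a_n)),\qquad p>0.
\]
We do not distinguish mirror images, so $J(k,l)=K(k,l)$. The condition $k=l$ generalizes as follows. We write $\bar b$ for the reverse of a sequence $b$.

\begin{definition}\label{folded}
The sequence $a$ is \emph{folded} if it has one of the following forms, where the entries of $b$ have absolute value at least $3$ and the $k_j$ are integers.
\begin{itemize}
\item[(S)] $a=\bar a$.
\item[(E)] $a=(\pm b,2k_1,\pm\bar b,2k_2,\pm b,\dots)$, with $b$ nonempty and at least two blocks $\pm b,\pm\bar b$.
\item[(H)] $a=(\pm B_1,2k_1,\pm B_2,\dots)$, with at least one block $B_j=(b,m_j,-\bar b)$. Here $b$ may be empty, and the $m_j$ are nonzero multiples of one integer $m\geq3$.
\end{itemize}
The sequences end with a block. An entry $2k_j=0$ is allowed only between two equal entries, and $(u,0,u')$ is read as $(u+u')$.
\end{definition}

These are known sources of extra components. They come from a symmetry \cite{Oh}, from an epimorphism onto another two-bridge group \cite{ORS}, and from an epimorphism onto a Heckoid group \cite{Ri2,LS}. Our first result says that for long twist regions there are no others.

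\begin{theorem}\label{mainone}
For every $n\geq2$ there is a constant $C_n$ with the following property. Suppose $K=K(a_1,\dots,a_n)$ is a knot and $A=\min|a_i|\geq C_n$.
\begin{enumerate}
\item The curves $X(K)$ and $Y(K)$ are irreducible if and only if $a$ is not folded.
\item In that case neither is hyperelliptic, and $X(K)$ has geometric genus $\frac14(2n-1)p+O_n(p/A)$.
\end{enumerate}
\end{theorem}

The second result holds without any condition on the twist regions. Take $0<q<p$ and let $p/q=[c_1,\dots,c_l]$ be the regular continued fraction. Let $p_i$ and $r_i$ be the numerators of $[c_1,\dots,c_{i-1}]$ and $[c_{i+1},\dots,c_l]$, with $p_1=r_l=1$, and let $g$ be the Seifert genus of $K$. Set
\[
G_X=\frac14\Big((l-1)p+\sum_{i=1}^l(c_i-2)p_ir_i-6g+5\Big),\qquad
G_Y=\frac{4G_X+7-p-\upsilon}{8},
\]
where $\upsilon$ is the explicit sum (\ref{ups}).

\begin{theorem}\label{maintwo}
Let $K$ be a two-bridge knot other than a torus knot. Then $X(K)$ and $Y(K)$ are connected. Completed by one smooth point for each branch at infinity, they have arithmetic genus $G_X$ and $G_Y$. In particular, if they are smooth, then they are irreducible of geometric genus $G_X$ and $G_Y$.
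\end{theorem}

For $J(2k,-2k')$ with $k,k'>0$ one finds $G_X=3kk'-k-k'$ and $G_Y=(k-1)(k'-1)$, the values in \cite{MPvL}. Smoothness is the rule in general.

\begin{theorem}\label{mainthree}
For every $n\geq2$ there is a nonzero polynomial $Q_n\in\Z[t_1,\dots,t_n]$ with the following property. Suppose that $K=K(a)$ is a knot with $Q_n(a)\neq0$, and that
\begin{enumerate}
\item all $a_i$ are even, or
\item $a$ is not folded and the Alexander polynomial of $K$ has no multiple root.
\end{enumerate}
Then $X(K)$ and $Y(K)$ are smooth and irreducible, of genus $G_X$ and $G_Y$.
\end{theorem}

The two-bridge knots of Seifert genus $g$ are exactly the $K(a)$ with $2g$ nonzero even entries. Among those with entries bounded by $N$, case (1) therefore covers all but a proportion $O_g(1/N)$.

For double twist knots, irreducibility implies smoothness \cite{MPvL}. This fails in general, so some exceptional set is needed in Theorem \ref{mainthree} even for irreducible curves.

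\begin{theorem}\label{mainfour}
\begin{enumerate}
\item For every two-bridge knot $K$, the trace of a meridian at a singular point of $X(K)$ is nonintegral at every place above $2$.
\item For $K=K(8k,2k,-2k,-8k)$ with $k$ large, $X(K)$ and $Y(K)$ are irreducible and singular.
\end{enumerate}
\end{theorem}

Part (1) applies to every intersection point of two components. Nonintegrality of such points was known for $J(2k,2k)$ \cite{Chu}, and for points on the trefoil component of the knots that map onto the trefoil by the construction of \cite{ORS}; see \cite{BCD}.

We have not computed $C_n$ or $Q_n$, and we do not count the components in the folded case. The following also remains open.

\begin{question}
Do the three constructions above account for all reducible character varieties of two-bridge knots, including those with short twist regions?
\end{question}

Section \ref{prelim} collects the background, and in \S\ref{smoothpts} we find some points that are always smooth. In \S\ref{ideal} we expand the branches at infinity and prove Theorem \ref{maintwo}. The classification of these branches is due to Ohtsuki \cite{Oh}, building on \cite{HT}; we reprove it because we need finer estimates. A related study of the torsion form at infinity is \cite{Be}. In \S\ref{large} we bound the height of singular points. The idea of playing a tangency against a height bound comes from March\'e and Maurin \cite{MM}, who applied it to fillings of one cusp. Theorem \ref{mainone} is proved in \S\ref{irred}, and Theorem \ref{mainthree} and the example follow in \S\ref{generic}.

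\section{Preliminaries}\label{prelim}

\subsection{Markoff maps}
A \emph{slope} $q/p$ is a primitive vector $(q,p)\in\Z^2$ up to sign. Two slopes are adjacent in the Farey graph if they form a basis. Modulo $2$ there are three \emph{classes} of slopes, those of $\infty$, $0$ and $1$.

A \emph{Markoff map} \cite{Bo} is a function on slopes with $\phi(s+s')+\phi(s-s')=\phi(s)\phi(s')$ for all adjacent $s,s'$. It is determined by its values $x,y,z$ on one triangle, which are arbitrary, and $\kappa=x^2+y^2+z^2-xyz$ is the same on all triangles. Negating $\phi$ on two classes gives another Markoff map; we call this a \emph{sign change}. If $\phi$ vanishes at two adjacent slopes, then it vanishes on their two classes and equals $\pm\sqrt\kappa$ on the third. The traces of the primitive words in two matrices $\mathsf A,\mathsf B\in\SL_2(\C)$ form a Markoff map. For $p,q\geq0$, the word of slope $q/p$ can be taken to be a product of $q$ letters $\mathsf A$ and $p$ letters $\mathsf B$.

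\subsection{Paths}
A \emph{path} is a sequence of vectors $s_0,\dots,s_{N+1}$ with $\det(s_i,s_{i+1})=1$. Its \emph{turning numbers} are defined by $s_{i+1}=n_is_i-s_{i-1}$. Given $\phi$, set
\[
x_i=\phi(s_i),\qquad \xi_i=x_i^2,\qquad e_i=\tfrac12\big(\phi(s_{i+1}+s_i)-\phi(s_{i+1}-s_i)\big).
\]
Define polynomials by $T_n(\lam+\lam^{-1})=\lam^n+\lam^{-n}$ and $f_n(\lam+\lam^{-1})=(\lam^n-\lam^{-n})/(\lam-\lam^{-1})$. Solving the linear recurrence in $j$ for $\phi(js_i-s_{i-1})$ gives
\begin{equation}\label{transfer}
\begin{aligned}
x_{i+1}&=\tfrac12T_{n_i}(x_i)\,x_{i-1}-f_{n_i}(x_i)\,e_{i-1},\\
e_i&=\tfrac14(\xi_i-4)f_{n_i}(x_i)\,x_{i-1}-\tfrac12T_{n_i}(x_i)\,e_{i-1},
\end{aligned}
\end{equation}
and the definition of $\kappa$ gives
\begin{equation}\label{quadric}
e_i^2=\tfrac14(\xi_i-4)(\xi_{i+1}-4)+\kappa-4.
\end{equation}
These equations are preserved if all sequences are read backwards, and also if all $n_i$ and $e_i$ are negated. Write $x_i=\lam_i+\lam_i^{-1}$ and set
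\[
\sigma_i=\tfrac12(\lam_i-\lam_i^{-1}),\qquad \alpha_i^\pm=e_i\pm\sigma_ix_{i+1},\qquad \beta_i^\pm=-e_{i-1}\pm\sigma_ix_{i-1}.
\]
For $\sigma_i\neq0$, the equations (\ref{transfer}) and (\ref{quadric}) become
\begin{equation}\label{eigen}
\alpha_i^\pm=\lam_i^{\pm n_i}\beta_i^\pm,\qquad \alpha_i^+\alpha_i^-=\beta_i^+\beta_i^-=\kappa-\xi_i.
\end{equation}

A path is \emph{minimal} if all $|n_i|\geq2$. Its \emph{weight} is $\wt(\gamma)=\prod_{i=1}^N(|n_i|-1)$.

\begin{lemma}\label{weights}
Let $r=q/p$ with $0<q<p$. Summing over the minimal paths from $\infty$ to $r$, we have $\sum\wt(\gamma)=p$ and
\[
E:=\sum(N+1)\wt(\gamma)=(l+1)p+\sum_{i=1}^l(c_i-2)p_ir_i.
\]
\end{lemma}
\begin{proof}
Let $D(s)$ be the denominator of $s$. It increases strictly along a minimal path from $\infty$. We claim that if $s,s'$ are adjacent and $D(s)<D(s')$, then the minimal paths from $\infty$ that end with the edge $(s,s')$ have total weight $D(s')-D(s)$. This is immediate for $D(s)\leq1$. Otherwise $s=u+u'$, where $u,u'$ are the two neighbors of $s$ with smaller denominator, and we may assume $s'=u+js$ with $j\geq1$. The turning number at $s$ is $\pm j$ after $u$ and $\pm(j+1)$ after $u'$. By induction the total weight is $(j-1)D(u')+jD(u)=D(s')-D(s)$. Applying the claim to the two possible last edges gives $\sum\wt(\gamma)=p$.

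Set $D^*(s)=|\det(s,r)|$. By symmetry, the minimal paths to $r$ through $(s,s')$ have total weight $(D(s')-D(s))(D^*(s)-D^*(s'))$ if both factors are positive, and zero otherwise. The sum of these numbers over all edges is $E$.

Put $v_0=(1,0)$, $v_1=(0,1)$ and $v_{i+1}=c_iv_i+v_{i-1}$. Then $D(v_i)=p_i$ and $D^*(v_i)=r_i$, with $p_0=r_{l+1}=0$ and $p_{l+1}=r_0=p$. As $D$ increases along it, each path lies in the strip of triangles $(v_i,\,v_{i-1}+jv_i,\,v_{i-1}+(j+1)v_i)$ with $0\leq j<c_i$. The $c_i$ edges opposite to $v_i$ contribute $p_ir_i$ each. The edges $(v_i,v_{i-1}+jv_i)$ with $0<j<c_i$ contribute nothing. For $0\leq i\leq l$ the edge $(v_i,v_{i+1})$ contributes
\[
(p_{i+1}-p_i)(r_i-r_{i+1})=p-p_ir_i-p_{i+1}r_{i+1},
\]
because $p_{i+1}r_i+p_ir_{i+1}=p$. Adding up gives the formula.
\end{proof}

\subsection{Character varieties of two-bridge knots}
Let $K$ be the knot of slope $r=q/p$, with $p\geq3$ odd. Up to mirror image we may take $q$ even and $0<q<p$. Set $d=(p-1)/2$. If $K=K(a)$ with all $|a_i|\geq2$, then after possibly negating $a$ we may assume that $a$ is the sequence of turning numbers of a minimal path from $\infty$ to $r$.

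Consider the Markoff map with $\phi(\infty)=0$, $\phi(0)=y$ and $\phi(1)=z$. Put $U=y^2$ and $V=z^2$, so that $\kappa=U+V$. On the classes of $0$, $1$ and $\infty$, the value of $\phi$ is $y$, $z$ and $yz$ respectively times an element of $\Z[U,V]$. In particular
\[
\phi(r)=y\,P(U,V),\qquad P\in\Z[U,V].
\]
By Chesebro \cite[Theorem 7.2]{Che}, the irreducible $\PSL_2(\C)$-characters of $K$ are the zeros of $P$ with $UV\neq0$, and the trace $\tau$ of a meridian satisfies $\tau^2=4-\kappa$. Thus $Y=Y(K)$ is the curve $P=0$, and $X=X(K)$ is its double cover $\tau^2=4-\kappa$.

By induction on $p$, the part of top degree of $P$ is $U^{d-q/2}V^{q/2}$. So, as a polynomial in $U$ and $\kappa$, it is monic of degree $d$ in $U$ up to sign. We write $P'=P_U-P_V$ for its derivative with $\kappa$ fixed. Setting $z=0$ shows that $P(U,0)=\pm1$.

Exactly one minimal path from $\infty$ to $r$ has only even turning numbers $2b_1,\dots,2b_{2g}$, and $g$ is the Seifert genus \cite[Ch.~12]{BZ}. Along this \emph{even path}, (\ref{transfer}) gives
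\begin{equation}\label{conway}
x_i=\pm y\psi_i+O(y^3),\qquad \psi_0=0,\quad\psi_1=1,\quad\psi_{i+1}=b_iz\psi_i-\psi_{i-1}.
\end{equation}
So $P(0,z^2)=\pm\psi_{2g+1}$ has degree $g$ in $z^2$. For $z^2=2-t-t^{-1}$ this is the usual recursion for the Alexander polynomial. Comparing with the part of top degree shows that $g<d$ unless $q=p-1$, which gives a torus knot.

A \emph{solution} is a Markoff map with $\phi(\infty)=\phi(r)=0$. It is \emph{proper} if $y\neq0$. A proper solution lies above a point of $Y$, has $z\neq0$, and has no two adjacent zeros. Along any path from $\infty$, the pair $x_1,e_0$ agrees with $y,z$ up to order and signs.

\subsection{Heights}
Let $h$ be the absolute logarithmic Weil height, normalized so that $2h(\alpha)=\sum_vn_v\big|\log|\alpha|_v\big|$ over the places $v$ of a number field. We use freely the standard bounds for heights of sums, products and roots of polynomials. For functions $f,\kappa$ on an irreducible curve over $\overline\Q$, the ratio $h(f)/h(\kappa)$ tends to $\deg f/\deg\kappa$ as $h(\kappa)\to\infty$ \cite[\S B.3]{HS}. We also need a weak form of the main theorem of Amoroso and David.

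\begin{theorem}[\cite{AD}]\label{AD}
For every $k$ there is a $c>0$ such that the following holds. If $\lam_1,\dots,\lam_k$ are multiplicatively independent algebraic numbers, and some nonzero polynomial over $\Q$ of degree $\delta$ vanishes at $(\lam_1,\dots,\lam_k)$, then $\max h(\lam_i)\geq c\,\delta^{-2}$.
\end{theorem}

A polynomial is \emph{multiaffine} if it has degree at most $1$ in each variable.

\begin{lemma}\label{relation}
Fix $n$ and $h_0$. Suppose $a\in\Z^n$ is a zero of a nonzero multiaffine polynomial $R$ whose coefficients are algebraic of height at most $h_0$.
\begin{enumerate}
\item The point $a$ is a zero of a nonzero polynomial over $\Z$ that depends only on $n$ and $h_0$.
\item If one monomial of $R$ is divisible by all the others, then $\min|a_i|$ is bounded in terms of $n$ and $h_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Galois conjugates of $R$ vanish at $a$ and span a vector space defined over $\Q$. Its reduced echelon basis has rational coefficients. These are quotients of minors formed from at most $2^n$ conjugates, so they have bounded height. Only finitely many polynomials arise in this way, and their product proves (1). For (2), scale the coefficient of that monomial to $1$. At each archimedean place, some other coefficient then has absolute value at least $2^{-n}\min|a_i|$.
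\end{proof}

\section{Smooth points of the character varieties}\label{smoothpts}

\begin{lemma}\label{real}
For real $\kappa\geq4$ and any slope $s$ with denominator $p'$, the polynomial $\phi(s)$ has at least $2p'$ zeros on the real circle $y^2+z^2=\kappa$. In particular, $P(U,\kappa-U)$ has $d$ distinct roots.
\end{lemma}
\begin{proof}
Let $R_\theta$ be the rotation by $\theta$. Take $\mathsf A=R_{\pi/2}$ and $\mathsf B=R_\theta\operatorname{diag}(\rho,\rho^{-1})$, with $\rho+\rho^{-1}=\sqrt\kappa$. Then $(y,z)=\sqrt\kappa(\cos\theta,-\sin\theta)$. As $\theta$ runs around the circle, the word $M$ of slope $s$ describes $p'$ times a generator of $\pi_1(\SL_2(\R))$. So the nonzero number $(M_{11}+M_{22})+\sqrt{-1}(M_{21}-M_{12})$ winds $p'$ times around $0$, and its real part $\phi(s)$ vanishes at least $2p'$ times. For $s=r$, two zeros come from the factor $y$ and at most four from each root of $P$, while $2p=2+4d$.
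\end{proof}

Hence $P$ is squarefree, and $X$ and $Y$ are smooth wherever $\kappa\in[4,\infty)$. Every component of $Y$ meets $\kappa=4$, where $X\to Y$ is ramified, so its preimage in $X$ is irreducible. Elsewhere the cover is \'etale. It follows that $X$ is irreducible, connected or smooth exactly when $Y$ is.

The next proof is modeled on the familiar argument that a periodic Jacobi operator has real spectrum.

\begin{lemma}\label{parabolic}
Suppose that a complex solution has $x_i=\pm2$ at a vertex of a minimal path from $\infty$ to $r$ with $|n_i|\geq3$. Then $\kappa\in[4,\infty)$.
\end{lemma}
\begin{proof}
After a sign change we have $x_i=2$. Then $\phi(js_i-s_{i-1})=u+ju'$ for some $u,u'\in\C$, and $\kappa=4+u'^2$. In the basis $s_i,-s_{i-1}$, the map $\phi$ is given by the matrices
\[
\mathsf A=\begin{pmatrix}1&u'\\0&1\end{pmatrix},\qquad \mathsf B=\begin{pmatrix}u&-1\\1&0\end{pmatrix}.
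\]
A slope proportional to $ts_i-s_{i-1}$ with $j\leq t\leq j+1$ is represented by a positive word in $\mathsf A^j\mathsf B$ and $\mathsf A^{j+1}\mathsf B$. The matrix $\mathsf A^j\mathsf B$ acts by $\zeta\mapsto u+ju'-1/\zeta$. If $\operatorname{Im}(u+tu')$ has no zero on $[j,j+1]$, the word therefore maps the upper or the lower half-plane onto a proper subset of itself. It is then not an involution, so its trace is nonzero.

By minimality, the slope $\infty$ has $|t|<1$ and the slope $r$ has $|t-n_i|<1$. So the affine function $\operatorname{Im}(u+tu')$ vanishes in both of the disjoint intervals $[-1,1]$ and $[n_i-1,n_i+1]$. Hence $u'$ is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainfour}(1)]
Complete $r$ to a triangle. The other two values of $\phi$ on it are $yzR$ and $zS$, with $R,S\in\Z[U,V]$, so
\[
UP^2+UVR^2+VS^2-UVPRS=U+V.
\]
Apply $1+V\partial_V$, reduce modulo $2$ and divide by $U$. This gives
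\[
P^2+V^2\,\partial_V(PRS)\equiv1\pmod2 .
\]
So $P$ and $P_V$ have no common zero in characteristic $2$. If $\tau$ were integral at a place above $2$ at a singular point, then so would be $\kappa$, $U$ and $V$, and their reductions would give such a zero.
\end{proof}

\section{Ideal points and the arithmetic genus}\label{ideal}

Put $w=\sqrt{-1}\,\tau$, so that $\kappa=4+w^2$. We consider solutions with this invariant over $\F=\C((1/w))$, and write $\deg$ for the degree in $w$. Two solutions have $y=0$, and the sign changes permute the others freely. There are at most four above each root of $P$, so at most $2p$ in all.

\begin{proposition}[cf.\ \cite{Oh}]\label{branches}
Given a minimal path from $\infty$ to $r$, a sign $\epsilon$, and a root $\zeta_i$ of $f_{n_i}$ for each $1\leq i\leq N$, there is a unique solution over $\F$ with
\[
x_i=\zeta_i+O(1/w),\qquad e_0=\epsilon w+O(1).
\]
Every solution arises from exactly one such choice, and $P$ has $d$ distinct roots in $\F$.
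\end{proposition}
\begin{proof}
Set $\epsilon_0=\epsilon$ and $\epsilon_i=-\frac12T_{n_i}(\zeta_i)\epsilon_{i-1}\in\{\pm1\}$. By (\ref{transfer}), such a solution has $e_i=\epsilon_iw+O(1)$. Then (\ref{quadric}) expresses $e_i/w$ as a power series in $1/w$ with coefficients polynomial in $x_i,x_{i+1}$. Divided by $w$, the first equations of (\ref{transfer}) reduce modulo $1/w$ to $f_{n_i}(x_i)=0$. The roots of $f_{n_i}$ are simple, so by Hensel's lemma there is a unique lift $(x_1,\dots,x_N)$. By induction on $i$, the Markoff map with initial data $(0,x_1,e_0)$ takes these values and has $x_{N+1}=0$.

As $\deg\kappa>0$, no triangle has $\deg\phi\leq0$ at all three vertices. Every cycle in the Farey graph spans a triangle, so the slopes with $\deg\phi\leq0$ span a forest. Hence the solution determines the path, and then also $\epsilon$ and the $\zeta_i$. By Lemma \ref{weights} we have found $2p$ solutions, which is all of them.
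\end{proof}

The two solutions with $y=0$ belong to the even path, with all $\zeta_i=0$.

\begin{lemma}\label{separation}
Let a proper solution over $\F$ belong to a path with $N$ turning numbers and lie above the root $U$. Then $\deg(y^2zP'(U))=N+1$, and every other root $U'$ satisfies
\[
\deg(U'-U)+\deg P'(U)\geq1-\deg y\geq0.
\]
\end{lemma}
\begin{proof}
Let $\partial=z\partial_y-y\partial_z$, so that $\partial\kappa=0$ and $\partial x_1=\pm e_0$. Suppose $\deg\partial x_{i-1}<\deg\partial x_i$. Then (\ref{quadric}) gives $\deg\partial e_{i-1}<\deg\partial x_i$, and (\ref{transfer}) gives
\[
\partial x_{i+1}=-\epsilon_{i-1}f_{n_i}'(\zeta_i)\,w\,\partial x_i\,(1+O(1/w)).
\]
By induction $\deg\partial x_i=i$. The first claim follows from $\partial x_{N+1}=2y^2zP'$.

Choose a solution above $U'$ whose values $x_i'$ along the same path satisfy $\deg(x_1'+x_1)\geq\deg x_1$. Suppose $\deg(x_1'-x_1)\leq-N$. After a sign change that fixes $x_1'$ we have $e_0'=\epsilon w+O(1)$. The same induction, with differences in place of derivatives, gives $\deg(x_i'-x_i)=\deg(x_1'-x_1)+i-1$ for $i\leq N+1$; it applies because this number is negative for $i\leq N$. This contradicts $x_{N+1}'=x_{N+1}=0$. Therefore
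\[
\deg(U'-U)=\deg(x_1'^2-x_1^2)\geq\deg x_1+1-N.
\]
As $yz=\pm x_1e_0$, the first claim gives $\deg P'(U)=N-\deg y-\deg x_1$. Finally $\deg y\leq1$, because $y$ is $\pm x_1$ or $\pm e_0$.
\end{proof}

The following is a one-variable form of the Hodge index theorem.

\begin{proposition}\label{hodge}
Suppose $P=\pm P_1P_2$, where $P_j\in\C[\kappa][U]$ is monic of degree $d_j>0$ in $U$. Let $g_j$ be the degree in $\kappa$ of $P_j|_{U=0}$. Then $g_j\leq d_j$ and
\[
2d^2\deg_\kappa\Res_U(P_1,P_2)\geq d_2^2(d_1-g_1)+d_1^2(d_2-g_2).
\]
\end{proposition}
\begin{proof}
Let $U_i=y_i^2$ be the roots of $P$ and set $\eta_i=1-\deg y_i\geq0$. The sum of the $\eta_i$ over the roots of $P_j$ is $d_j-g_j$. Define $M_{ij}=\deg(U_i-U_j)$ for $i\neq j$, and $M_{ii}=\eta_i-\deg P'(U_i)$. The rows of $M$ sum to the $\eta_i$, and $M_{ii}\leq M_{ij}$ by Lemma \ref{separation}.

For each integer $t$, the condition $M_{ij}\leq t$ is thus an equivalence relation on $\{i:M_{ii}\leq t\}$. Its indicator matrix $I_t$ is positive semidefinite. For large $t_0$ we have $M_{ij}=t_0-\sum_{t<t_0}(I_t)_{ij}$, so $u^{\mathsf T}Mu\leq0$ whenever $\sum u_i=0$. Take $u_i=d_2$ on the roots of $P_1$ and $u_i=-d_1$ on those of $P_2$. Then
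\[
0\geq u^{\mathsf T}Mu=\sum_i\eta_iu_i^2-\sum_{i<j}M_{ij}(u_i-u_j)^2=\sum_i\eta_iu_i^2-2d^2\deg_\kappa\Res_U(P_1,P_2).\qedhere
\]
\end{proof}

We now define the number $\upsilon$ of the introduction by
\begin{equation}\label{ups}
\upsilon={\sum}'\prod_{i\text{ even}}(|n_i|-1)+{\sum}''\prod_{i\text{ odd}}(|n_i|-1).
\end{equation}
The first sum runs over the minimal paths from $\infty$ to $r$ with $n_i$ even for all odd $i$. The second runs over those with $n_i$ even for all even $i$.

\begin{proof}[Proof of Theorem \ref{maintwo}]
In Proposition \ref{hodge} we have $g_1+g_2=g<d$, so the resultant is nonconstant and has a root. Hence $Y$ is connected, and so is $X$.

By Lemma \ref{weights}, the sum of $N+1$ over the proper solutions is $2E-2(2g+1)$, and each root of $P$ is counted four times. Over the roots we have $\sum\deg U=2g$ and $\sum\deg V=0$, because $P(0,\kappa)$ has degree $g$ in $\kappa$ and $P(\kappa,0)=\pm1$. By Lemma \ref{separation}, the degree in $w$ of the discriminant of $P$ is therefore
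\[
\sum\deg P'(U)=\tfrac12(E-2g-1)-2g=\tfrac12(E-6g-1).
\]
On the completion of $X$, the function $w$ has degree $d$, and it is unramified at infinity by Proposition \ref{branches}. The Riemann--Hurwitz formula for the arithmetic genus gives
\[
2p_a(X)-2=-2d+\tfrac12(E-6g-1),
\]
which says that $p_a(X)=G_X$.

For $Y$ we use $\kappa$ instead. It has $(d-d_0)/2$ simple ramification points at infinity, where $d_0$ is the number of roots fixed by $w\mapsto-w$. This substitution negates $\epsilon$ and keeps the path and the $\zeta_i$. So a root is fixed exactly when some sign change negates $e_0=\phi(s_0+s_1)$ and keeps all $\zeta_i$. Such a sign change fixes the class of $s_0$ or that of $s_1$.

Now $\zeta_i=0$ forces $n_i$ to be even, so that $s_{i-1}$ and $s_{i+1}$ lie in one class. By induction, the first case occurs exactly when $\zeta_i=0$ for all odd $i$, and the second exactly when $\zeta_i=0$ for all even $i$. Both occur only for the two solutions with $y=0$. Hence $d_0=(\upsilon-2)/2$, and
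\[
2p_a(Y)-2=-2d+\tfrac14(E-6g-1)+\tfrac12(d-d_0).
\]
This gives $p_a(Y)=\frac14(2G_X+2-d-d_0)=G_Y$.
\end{proof}

\section{Characters of large height}\label{large}

From now on $n\geq2$ is fixed, and all constants depend only on $n$. We follow the path with turning numbers $a_1,\dots,a_n$, and assume that $A=\min|a_i|$ is large. Call a proper solution \emph{admissible} if its values are algebraic and $\kappa\notin[4,\infty)$. By Lemma \ref{parabolic} it has $\sigma_i\neq0$ for all $i$. By Lemma \ref{real}, every singular point of $Y$ with $U\neq0$ lies below an admissible solution. Set
\[
H=h(\kappa),\qquad \mu_i=\lam_i^{a_i}.
\]

\begin{lemma}\label{small}
An admissible solution has $h(\mu_i)\ll1+H$ and $h(\lam_i)\ll(1+H)/|a_i|$.
\end{lemma}
\begin{proof}
As there are no adjacent zeros, $\beta_i^+$ and $\beta_i^-$ do not both vanish. So $\mu_i$ is $\alpha_i^+/\beta_i^+$ or $\beta_i^-/\alpha_i^-$. With (\ref{quadric}) this gives $|a_i|h(\lam_i)=h(\mu_i)\ll1+H+\max_jh(\lam_j)$. For large $A$ the last term can be absorbed.
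\end{proof}

Let $T$ be the variety of tuples $(\lam_1,\dots,\lam_n,\kappa,e_0,\dots,e_n)$ that satisfy (\ref{quadric}) with $x_0=x_{n+1}=0$, and for which all $\lam_i$, $\sigma_i$, $e_i$ and $\kappa-\xi_i$ ($1\leq i\leq n$) and $e_0$ are nonzero. It is independent of $a$, and $\lam_1,\dots,\lam_n,\kappa$ are local coordinates everywhere. We write $\mu_i$ also for the invertible function $\alpha_i^+/\beta_i^+$ on $T$, and set $\Phi_i=\mu_i\lam_i^{-a_i}$. By (\ref{eigen}), the subscheme $\Phi_1=\dots=\Phi_n=1$ is \'etale over $Y$.

As $\kappa\to\infty$, each $e_i/\sqrt\kappa$ tends to $\pm1$, locally uniformly in $\lam$. Hence
\begin{equation}\label{limit}
\mu_i\to\pm1\qquad\text{and}\qquad \partial\mu_i/\partial\lam_j\to0 .
\end{equation}

We will argue with sequences of pairs, consisting of $a$ and an admissible solution, along which $A\to\infty$ and $H\to\infty$. We pass to subsequences without comment. By Lemma \ref{small} we have $h(\lam_i)=o(H)$, so $e_i\neq0$ and $\kappa\neq\xi_i$, and the solution is a point of $T$. Let $\B\subset T$ be the irreducible curve through this point on which the $\lam_i$ are constant. Its function field is generated by the square roots $e_i$ of monic linear polynomials in $\kappa$. The roots of distinct polynomials can be negated independently.

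\begin{lemma}\label{rigid}
Along such a sequence, let $\Theta$ be a regular function on $T$ of bounded degree, with coefficients of height $o(H)$. If $\Theta$ vanishes at the solution, then it vanishes on $\B$. In particular, if a monomial of bounded degree in the $\mu_i^{\pm1}$ has a value of height $o(H)$, then it equals $\pm1$ on $\B$.
\end{lemma}
\begin{proof}
Otherwise the numerator of the norm of $\Theta|_\B$ is a nonzero polynomial in $\kappa$ of bounded degree, with coefficients of height $o(H)$. Its roots have height $o(H)$, a contradiction. The last statement follows from (\ref{limit}).
\end{proof}

Call the vertex $s_i$ \emph{torsion} if $\lam_i$ is a root of unity. This includes both ends of the path.

\begin{lemma}\label{match}
If $A$ and $H$ are large enough, an admissible solution has all $e_i\neq0$ and satisfies the following for $1\leq i,j\leq n$.
\begin{enumerate}
\item If $s_i$ is torsion, then $\mu_i=\pm1$.
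\item Suppose $s_i$ is not torsion, $\xi_i=\xi_j$ and $|a_i|\leq|a_j|$. Then one of the following holds for the unordered pairs of neighboring values.
\begin{enumerate}
\item We have $|a_j|=|a_i|$ and $\{\xi_{j-1},\xi_{j+1}\}=\{\xi_{i-1},\xi_{i+1}\}$.
\item We have $|a_j|=2|a_i|$, $\{\xi_{i-1},\xi_{i+1}\}=\{0,\eta\}$ and $\xi_{j-1}=\xi_{j+1}=\eta\neq0$. Moreover $\phi(\frac12a_js_j-s_{j-1})=0$.
\end{enumerate}
\item If none of $s_1,\dots,s_n$ is torsion and $\xi_1,\dots,\xi_n$ are distinct, then $\lam_1,\dots,\lam_n$ are multiplicatively independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a sequence of counterexamples with $A,H\to\infty$. By Lemma \ref{rigid}, for each $i$ we have either $\mu_i=\pm1$ or $h(\mu_i)\gg H$. This gives (1).

For a place $v$, let $\ell_v$ be the sum of $\big|\log|c|_v\big|$ over the nonzero numbers $c$ among the $2\sigma_i$, $x_i$ and $\xi_i-\xi_j$, plus $1$ if $v$ is archimedean. Then $\sum n_v\ell_v=o(H)$. Put $\Lambda_{i,v}=\max(0,-\log|\kappa-\xi_i|_v)$. We have
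\begin{equation}\label{musq}
\mu_i^2=\frac{\alpha_i^+}{\alpha_i^-}\cdot\frac{\beta_i^-}{\beta_i^+}
=\frac{e_i+\sigma_ix_{i+1}}{e_i-\sigma_ix_{i+1}}\cdot\frac{e_{i-1}+\sigma_ix_{i-1}}{e_{i-1}-\sigma_ix_{i-1}}.
\end{equation}
Each factor $\rho$ on the right satisfies $\rho+\rho^{-1}=2+(2\sigma_ix_{i\pm1})^2/(\kappa-\xi_i)$. So either $\rho=1$ or $\log|\rho|_v=\pm\Lambda_{i,v}+O(\ell_v)$, and therefore
\begin{equation}\label{local}
\log|\mu_i^2|_v=\varepsilon_{i,v}\Lambda_{i,v}+O(\ell_v),\qquad\varepsilon_{i,v}\in\{0,\pm1,\pm2\}.
\end{equation}

If $s_i$ is not torsion, then $h(\mu_i)\gg H$, so there is a place $v=v(i)$ with $|\mu_i|_v\neq1$ and $\ell_v=o(\big|\log|\mu_i|_v\big|)$. At this place $\varepsilon_{i,v}\neq0$ and $\ell_v=o(\Lambda_{i,v})$. If $\xi_j\neq\xi_i$, the triangle inequality then gives $\Lambda_{j,v}=O(\ell_v)$, so $\log|\mu_j|_v$ is negligible compared with $\log|\mu_i|_v$. In case (3), the matrix $(\log|\mu_j|_{v(i)})$ is thus strictly diagonally dominant. It is invertible, which proves (3).

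In case (2) we have $\lam_j=\pm\lam_i^{\pm1}$. Applying (\ref{local}) at $v(i)$ to both indices gives $|a_j/a_i|=k+o(1)$ with $k\in\{1,2\}$. For the right choice of sign, $\mu_j\mu_i^{\pm k}$ is $\pm\lam_i$ raised to the power $\pm(|a_j|-k|a_i|)$, up to sign, and so has height $o(H)$. By Lemma \ref{rigid} it equals $\pm1$ on $\B$. As $\lam_i$ is not a root of unity, we get $|a_j|=k|a_i|$.

On $\B$, each factor in (\ref{musq}) for $i$ or $j$ has the form $\rho_\eta^{\pm1}$, where $\eta$ is the neighboring value of $\xi$ and
\[
\rho_\eta=\frac{e+\sigma_i\sqrt\eta}{e-\sigma_i\sqrt\eta},\qquad e^2=\kappa-\xi_i+\sigma_i^2\eta .
\]
We have $\rho_0=1$. The other $\rho_\eta$ are nonconstant, and negating one square root $e$ inverts one of them and fixes the rest. So they are multiplicatively independent. The nonconstant function $\mu_i^2$ is $\rho_\eta^{\pm1}\rho_{\eta'}^{\pm1}$, $\rho_\eta^{\pm2}$ or $\rho_\eta^{\pm1}$, according as the neighboring values are $\{\eta,\eta'\}$, $\{\eta,\eta\}$ or $\{0,\eta\}$. The identity $\mu_j^2=\mu_i^{\pm2k}$ now gives the neighboring values stated in (a) and (b).

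In case (b) the two factors of $\mu_j^2$ are equal, so $\mu_j^2=(\beta_j^-/\beta_j^+)^2$. At our solution we also have $\mu_j=\mu_i^{\pm2}=(\beta_j^-/\beta_j^+)^{\pm1}$. As $\mu_j$ is not a root of unity, it follows that $\mu_j=\beta_j^-/\beta_j^+$. By (\ref{eigen}) with turning number $a_j/2$, this is the stated vanishing.
\end{proof}

\begin{proposition}\label{indep}
If $a$ is not folded and $A$ and $H$ are large enough, then $\lam_1,\dots,\lam_n$ are multiplicatively independent for every admissible solution.
\end{proposition}
\begin{proof}
Suppose not. By Lemma \ref{match}(3), some interior vertex is torsion or two interior $\xi_i$ coincide. We show that $a$ is folded.

Whenever an index $j$ occurs as in case (b) of Lemma \ref{match}(2), replace $a_j$ by $(a_j/2,0,a_j/2)$. This inserts an excursion to a vertex where $\phi$ vanishes. On the new path, the value $\xi_i$ at a vertex that is not torsion determines $|a_i|$ and the pair $\{\xi_{i-1},\xi_{i+1}\}$. At an interior torsion vertex we have $\xi_{i+1}=\xi_{i-1}$, and the order of $\lam_i^2$ divides $a_i$. This order is $2$ if $\xi_i=0$, and at least $3$ otherwise. So a single rule gives $\xi_{i+1}$ from $(\xi_{i-1},\xi_i)$ and $\xi_{i-1}$ from $(\xi_{i+1},\xi_i)$.

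To control signs, put $\theta_i=x_ix_{i+1}e_i$. Squaring the first equation of (\ref{transfer}) gives
\[
\xi_{i+1}=\tfrac14T_{a_i}(x_i)^2\xi_{i-1}+f_{a_i}(x_i)^2e_{i-1}^2-\frac{f_{2a_i}(x_i)}{x_i}\,\theta_{i-1}.
\]
The last coefficient is a polynomial in $\xi_i$, is odd in $a_i$, and is nonzero if $s_i$ is not torsion. Reading the path in both directions, we find one function $\Psi$ such that at all such vertices
\[
\sgn(a_i)\theta_{i-1}=\Psi(\xi_{i-1},\xi_i),\qquad\sgn(a_i)\theta_i=\Psi(\xi_{i+1},\xi_i).
\]
This has two consequences. First, if neither $s_i$ nor $s_{i+1}$ is torsion, then $\theta_i\neq0$. So $\sgn(a_ia_{i+1})$ depends only on $\{\xi_i,\xi_{i+1}\}$, and it is $+1$ if $\xi_i=\xi_{i+1}$. Second, suppose $s_i$ is torsion with $\xi_i\neq0$ and its neighbors are not torsion. Then $\mu_i=\pm1$ gives $\theta_i=-\theta_{i-1}\neq0$, so $a_{i+1}=-a_{i-1}$.

Let $s_{k+1}$ be the first torsion vertex after $s_0$, and put $b=(a_1,\dots,a_k)$. The values $\xi_i$ run back and forth along $\xi_0,\dots,\xi_{k+1}$. By the first consequence, the turning numbers between consecutive torsion vertices are alternately $\pm b$ and $\pm\bar b$. If $\xi_{k+1}\neq0$, the second consequence shows that $a$ has the form (H). If $\xi_{k+1}=0$ and the path continues, then $a$ has the form (E).

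In the remaining case no interior vertex is torsion, nothing was inserted, and $\xi_i=\xi_j$ for some $i<j$. If $\xi_{i-1}=\xi_{j-1}$, the rule gives $\xi_{j-i}=\xi_0=0$, which is impossible. So $\xi_{i-1}=\xi_{j+1}$, and the rule gives $\xi_u=\xi_{i+j-u}$ whenever both are defined. Only $\xi_0$ and $\xi_{n+1}$ vanish, so $i+j=n+1$. By the first consequence $a=\pm\bar a$. The middle entry or middle pair shows that the sign is $+$.
\end{proof}

\begin{proposition}\label{bounded}
If $a$ is not folded and $A$ is large, then $H\ll1$ at every singular point of $Y$ with $U\neq0$.
\end{proposition}
\begin{proof}
Take a sequence of counterexamples with $A,H\to\infty$. Among the $n+1$ numbers $L=H^{(2n+4)^k}$ with $0\leq k\leq n$, choose one such that no $|a_i|$ lies in $(L,L^{2n+4}]$. Put
\[
J=\{j:|a_j|\leq L\},\qquad I=\{i:|a_i|>L^{2n+4}\}.
\]
Then $\log L=o(H)$, and Lemma \ref{small} gives
\begin{equation}\label{tiny}
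h(\lam_i)\ll L^{-2n-3}\qquad(i\in I).
\end{equation}

Consider $\det(\partial\log\Phi_j/\partial\log\lam_k)_{j,k\in J}$. It is a regular function on $T$ of bounded degree, with coefficients of height $O(\log L)$. By (\ref{limit}) it tends to $\pm\prod_Ja_j\neq0$ along $\B$. So by Lemma \ref{rigid} it does not vanish at our point. Hence the variety $T_J$ given by $\Phi_j=1$ for $j\in J$ is smooth there. As our point is singular on $Y$, the set $I$ is nonempty, and the point is critical for $\Phi_I=(\Phi_i)_{i\in I}$ on $T_J$.

Let $W\subset T_J$ be the closed set where $d\log\Phi_1,\dots,d\log\Phi_n$ are dependent on $T$, and let $W'$ be a component of $W$ through our point. A dense open subset of $W'$ consists of critical points of $\Phi_I$ on the smooth part of $T_J$. By Sard's theorem, $\Phi_I(W')$ has dimension less than $|I|$. The fiber of $\Phi_I|_{W'}$ over $(1,\dots,1)$ lies above the singular points of $Y$, so it is finite, and it is nonempty. Therefore $\dim W'<|I|$.

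The set $W$ is cut out in the fixed variety $T$ of dimension $n+1$ by equations over $\Q$ of degree $O(L)$. By B\'ezout's inequality its components have total degree $O(L^{n+1})$. Projecting the union of the Galois conjugates of $W'$, we find a nonzero polynomial over $\Q$ of degree $O(L^{n+1})$ that vanishes at $(\lam_i)_{i\in I}$. Proposition \ref{indep} and Theorem \ref{AD} now give $\max_Ih(\lam_i)\gg L^{-2n-2}$. This contradicts (\ref{tiny}).
\end{proof}

\section{Irreducibility of the character varieties}\label{irred}

To study a singular point, we separate the two roles of $a_i$, as an exponent and as a coefficient in derivatives. Fix a complex solution with all $\sigma_i\neq0$. For $t\in\C^n$ we define germs $\tilde x_i,\tilde e_i$ of analytic functions of the initial data $(\tilde x_1,\tilde e_0)$ near $(x_1,e_0)$. They are given by $\tilde x_0=0$ and the recursion (\ref{eigen}), with $\tilde\lam_i^{a_i}$ replaced by $\mu_i(\tilde\lam_i/\lam_i)^{t_i}$.

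For $t=a$ these are the usual polynomials. For all $t$ they take the values $x_i,e_i$ at the base point, and they satisfy (\ref{quadric}) with $\tilde\kappa=\tilde x_1^2+\tilde e_0^2$. Their Taylor coefficients are universal polynomials in the $t_i$, $x_i$, $e_i$, $\lam_i^{\pm1}$, $\mu_i^{\pm1}$ and $\sigma_i^{-1}$.

Each step $(\tilde x_{i-1},\tilde x_i,\tilde e_{i-1})\mapsto(\tilde x_i,\tilde x_{i+1},\tilde e_i)$ is a local isomorphism. At the base point, $t_i$ enters its differential only through $t_i\,d\tilde x_i$ times a fixed vector, and
\begin{equation}\label{lead}
d\tilde x_{i+1}=t_i\,\frac{e_i}{2\sigma_i^2}\,d\tilde x_i+(\text{terms without }t_i).
\end{equation}
The term with $t_i$ has rank at most one. So all differentials at the base point, and their wedge products, are multiaffine in $t$.

The next lemma is a qualitative case of the multiplicity estimates in \cite{GK}.

\begin{lemma}\label{mult}
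The intersection multiplicity of $P$ and $P'$ at a singular point of $Y$ is bounded in terms of $n$.
\end{lemma}
\begin{proof}
By Lemmas \ref{real} and \ref{parabolic}, a solution above the point has all $\sigma_i\neq0$. Let $\partial=\tilde e_0\partial_{\tilde x_1}-\tilde x_1\partial_{\tilde e_0}$, and let $c$ be the colength of the ideal $(\tilde x_{n+1},\partial\tilde x_{n+1})$. For $t=a$ this ideal is $(yP,\,zP+2y^2zP')$. So $c$ is finite and bounds the multiplicity in question.

Now let the data $(t,x,e,\lam,\mu)$ range over the variety defined by the equations $\alpha_i^\pm=\mu_i^{\pm1}\beta_i^\pm$, which is independent of $a$. The condition $c\geq k$ can be tested modulo the $k$-th power of the maximal ideal, where it is a rank condition on Taylor coefficients. It is therefore Zariski closed. A descending chain of closed sets stabilizes, so the finite values of $c$ are bounded.
\end{proof}

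Each $\xi_i$ is a polynomial in $U$ and $V$. Consider the following function on $Y$:
\[
F=\prod_{i=1}^n\xi_i\prod_{1\leq i<j\leq n-1}\big((\xi_i-4)(\xi_{i+1}-4)-(\xi_j-4)(\xi_{j+1}-4)\big).
\]

\begin{lemma}\label{Fzero}
Suppose $a$ is not folded and $A$ is large. Then $F$ vanishes at every singular point of $Y$, but not identically on any component.
\end{lemma}
\begin{proof}
One of $s_1,s_2$ lies in the class of $0$ or $\infty$, so $U$ divides $\xi_1\xi_2$. Thus a singular point with $F\neq0$ has $U\neq0$. By Proposition \ref{bounded} and Lemma \ref{small}, the coefficients of the multiaffine polynomials above then have bounded height. At $t=a$ we have $d\tilde x_{n+1}=0$. As there are no adjacent zeros, $e_0$ and $e_n$ are nonzero. By (\ref{quadric}) and $F\neq0$, at most one other $e_i$ vanishes.

If none does, then (\ref{lead}) shows that $t_1\cdots t_n$ occurs in $\partial\tilde x_{n+1}/\partial\tilde x_1$. This contradicts Lemma \ref{relation}(2).

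Suppose $e_i=0$. The form $d\tilde x_i\wedge d\tilde x_{n+1}$ vanishes at $t=a$ and does not involve $t_i$. Differentiating (\ref{quadric}) gives
\[
2\sigma_i^2x_{i+1}\,d\tilde x_i\wedge d\tilde x_{i+1}=-d\tilde x_i\wedge d\tilde\kappa .
\]
By (\ref{lead}), the coefficient of $t_1\cdots t_{i-1}$ on the right is a nonzero multiple of $d\tilde x_1\wedge d\tilde\kappa=2e_0\,d\tilde x_1\wedge d\tilde e_0\neq0$. Applying (\ref{lead}) to the indices after $i$, we see that $\prod_{j\neq i}t_j$ occurs in $d\tilde x_i\wedge d\tilde x_{n+1}$. This again contradicts Lemma \ref{relation}(2).

For the last claim, fix a negative even integer $\kappa$, depending only on $n$, whose height is large enough for Proposition \ref{indep}. Every component has a point with this value of $\kappa$. As $P(0,\kappa)\equiv P(0,0)=\pm1\pmod2$, a solution above that point is admissible. Its $\lam_i$ are multiplicatively independent and have height $O(1/A)$. By Theorem \ref{AD} they are not a zero of the fixed Laurent polynomial $F$.
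\end{proof}

\begin{proof}[Proof of Theorem \ref{mainone}]
Suppose first that $a$ is not folded. Let $C$ be a component of $Y$, given by a factor $P_1$ of degree $d_1$ in $U$. Then $\kappa$ has degree $d_1$ on $C$. Let $\kappa\to-\infty$ through even integers. Lemma \ref{small} gives $h(\xi_i)\ll1+H/A$, so each $\xi_i$ has degree $O(d_1/A)$ on $C$.

By Lemma \ref{Fzero}, the component $C$ therefore contains $O(d_1/A)$ singular points of $Y$. Since $U$ divides $\xi_1\xi_2$, it also has only $g_1\ll d_1/A$ zeros on $C$, counted with multiplicity.

If $Y$ is reducible, choose $C$ with $d_1\leq d/2$ and write $P=\pm P_1P_2$. At each point, the intersection multiplicity of $P_1$ and $P_2$ is at most that of $P$ and $P'$. So Lemma \ref{mult} gives $\deg_\kappa\Res_U(P_1,P_2)\ll d_1/A$. But $g_1\leq d_1/2$, so Proposition \ref{hodge} shows that this degree is at least $d_1/16$. For large $A$ this is a contradiction. Hence $Y$ and $X$ are irreducible.

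The same bounds for $C=Y$ show that $g\ll p/A$, and that the geometric genera differ from $G_X$ and $G_Y$ by $O(p/A)$. The number $G_X$ is unchanged by $q\mapsto p-q$, since $E$ is. For one of these two choices, $[c_1,\dots,c_l]$ consists of $n$ entries $|a_i|+O(1)$, some of which are separated by a single entry $1$. We have
\[
p/(p_ir_i)=c_i+1/[c_{i+1},\dots,c_l]+1/[c_{i-1},\dots,c_1],
\]
where empty terms are omitted. Up to $O(p/A)$, the term $(c_i-2)p_ir_i$ is thus $p$ for each of the $n$ large entries and $-p$ for each of the other $l-n$. Hence $G_X=\frac14(2n-1)p+O(p/A)$.

As $d_0\leq d$, we have $G_Y\geq(G_X-d)/2$, so $Y$ has genus at least $p/9$. The functions $\xi_1$ and $\xi_2$ have degree $O(p/A)$. They generate the function field, because $\xi_2=f_{a_1}(x_1)^2(\kappa-\xi_1)\neq0$. If $Y$ were hyperelliptic, then by the Castelnuovo--Severi inequality both would factor through the hyperelliptic map, which is absurd. So $Y$ is not hyperelliptic, and neither is its cover $X$.

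Now suppose that $a$ is folded. In case (S) we have $q^2\equiv1\pmod p$ and $K$ is hyperbolic, so $Y$ is reducible by \cite[Prop.~5.5]{Oh}. In the other cases, follow the path before the zeros are merged. Let $k$ be the length of $b$, and put $m=2$ in case (E). The equation $x_{k+1}=2\cos(\pi/m)$ defines a curve in the $(y,z)$-plane with a component $C$ other than the two axes. For $m=2$ this follows from Lemma \ref{real}. For $m\geq3$ it holds because $x_{k+1}$ is $0$, $\pm y$ or $\pm z$ on an axis.

On $C$, consider a vertex where $x_i=0$ and $a_i$ is even, or where $x_i=\pm2\cos(\pi/m)$ and $m$ divides $a_i$. There (\ref{eigen}) gives $(x_{i+1},e_i)=\pm(x_{i-1},-e_{i-1})$. If $x_i=0$, a sign change can also negate $e_i$ alone. By the two symmetries of (\ref{transfer}), the values $\xi_i$ therefore run back and forth along $\xi_0,\dots,\xi_{k+1}$, and each block ends at a zero of $\phi$. So $C$ maps onto a component of $Y$.

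On this component some interior $\xi_i$ is constant, or two of them coincide. Neither holds on all of $Y$, since in Proposition \ref{branches} each $\zeta_i^2$ can be chosen independently from at least two nonzero values. So $Y$ and $X$ are reducible.
\end{proof}

\section{Smoothness of the character varieties}\label{generic}

\begin{proof}[Proof of Theorem \ref{mainthree}]
Including finitely many factors $t_i-j$ in $Q_n$, we may assume that $A$ is large. Suppose that $a$ is not folded and that $Y$ has a singular point with $U\neq0$. By Proposition \ref{bounded} and Lemma \ref{small}, the two components of $d\tilde x_{n+1}$ are multiaffine polynomials in $t$ with coefficients of bounded height. They vanish at $t=a$.

They do not both vanish identically. Indeed, at $t=a$ the forms $d\tilde x_n$, $d\tilde x_{n+1}$ and $d\tilde e_n$ span a space of dimension two, so $d\tilde x_n\neq0$. As $e_n\neq0$, changing $t_n$ changes $d\tilde x_{n+1}$ by (\ref{lead}). By Lemma \ref{relation}(1), the point $a$ is thus a zero of a fixed nonzero polynomial, which we include in $Q_n$.

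A singular point with $U=0$ gives a multiple root of $P(0,V)$, and so of the Alexander polynomial. This proves smoothness in case (2).

In case (1) the length $n$ is even, because $K$ is a knot. Sequences of type (H) have odd length, as do those of type (E) where $b$ has length one. So a folded $a$ has $|a_i|\in\{|a_1|,2|a_1|\}$ for some $i>1$, and we exclude this by linear factors. By (\ref{conway}), the discriminant of $P(0,V)$ is, up to sign, a polynomial in $a$. This polynomial is nonzero, since for $a=(2,\dots,2)$ we have $\psi_{n+1}=f_{n+1}(z)$, which has simple roots. Including it in $Q_n$ proves smoothness in case (1). The remaining statements follow from Theorem \ref{maintwo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainfour}(2)]
Let $a=(8k,2k,-2k,-8k)$. A sequence of length four of type (E) has absolute values $(|b_1|,2|b_2|,2|b_1|,|b_2|)$. Type (H) has odd length, and $a\neq\bar a$. So $a$ is not folded, and for large $k$ both curves are irreducible by Theorem \ref{mainone}.

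From (\ref{conway}) we find
\[
\psi_4=-kz(4k^2z^2+3),\qquad\psi_5=(4k^2z^2+1)^2 .
\]
So $P=P_V=0$ at the point $(U,V)=(0,-1/(4k^2))$, and $\psi_4^2=-1$ there. If $Y$ were smooth at this point, then $P'\neq0$ and $\kappa$ would be a local coordinate.

As $a=-\bar a$, reading a proper solution backwards and negating the $e_i$ gives another one. So $(U,\kappa)\mapsto(\xi_4,\kappa)$ maps $Y$ to itself. This map fixes our point and the function $\kappa$, so it would be the identity nearby. That is impossible, since $\xi_4/U$ tends to $\psi_4^2=-1$. Hence $Y$ is singular, and so is $X$.
\end{proof}

\end{document}
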